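\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[Invariant linear forms on r.i. spaces]{Automatic continuity of invariant linear forms on rearrangement invariant spaces over spheres and compact Lie groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the rearrangement invariant spaces $X$ on a sphere $S^n$, $n\ge2$, or on a connected compact semisimple Lie group, on which every invariant linear form is continuous. They are precisely the spaces with upper Boyd index $\beta_X<1$, and then the integral is the only such form up to a factor. The same criterion is proved for all connected compact Lie groups, in particular for the circle, provided that $X$ contains some $L^q$, $q<\infty$. On the circle it fails for spaces very close to $L^\infty$. We also compute, for a range of Boyd indices, the least number of differences $g-\tau_ag$ needed to represent every function of mean zero on a torus. The results are applied to Lorentz and Orlicz spaces.
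\end{abstract}

\section{Introduction.}
\label{Intro}

The uniqueness theorem for Haar measure says that a \emph{continuous} translation-invariant linear form on $L^p(G)$, where $G$ is a compact group and $1\le p<\infty$, is a multiple of the integral. In 1972 Meisters and Schmidt \cite{MS} discovered that for $L^2$ on the circle $\T=\mathbb R/\mathbb Z$ the word ``continuous'' may be omitted. The reason is that each function of mean zero in $L^2(\T)$ is a sum of three differences $g-\tau_ag$, where $g\in L^2(\T)$ and $\tau_a$ is a translation. On the other hand, both $L^1(\T)$ and $L^\infty(\T)$ carry discontinuous invariant forms (see \cite{Saeki} and the survey \cite{Meis}). This raised the problem of finding the function spaces on which invariant forms are automatically continuous; see \cite{Meis} and \cite{Nil} for its history.

The main positive result for abelian groups is due to Bourgain \cite{Bour}.

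\begin{theor}\label{Th:Bourgain}
Let $G$ be a connected metrizable compact abelian group and $1<p<\infty$. Then every translation-invariant linear form on $L^p(G)$ is a multiple of the Haar integral.
\end{theor}

Bourgain's proof, which rests on estimates of random convolution operators, covers all superreflexive translation-invariant Banach lattices. For non-commutative groups the question is tied to the Banach--Ruziewicz problem on invariant means. The spectral gap found in its solution by Margulis, Sullivan and Drinfeld was used by Rosenblatt \cite{Ros} to prove the following.

\begin{theor}\label{Th:Rosenblatt}
Let $G$ be a compact group such that translations have no almost invariant unit vectors in the space of functions of mean zero in $L^2(G)$. Then, for $1<p<\infty$, every left-invariant linear form on $L^p(G)$ is a multiple of the Haar integral.
\end{theor}

For related results in the uniform norm we refer to Willis \cite{Wil}. These theorems do not apply to such classical spaces as $L\log L$, $L^{p,1}$, $L^{p,\infty}$ or $\exp L$, and, as far as we know, no necessary and sufficient condition has been found for rearrangement invariant (r.i.) spaces on any infinite group. The purpose of this paper is to give such a condition.

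Throughout, $G$ is a connected compact Lie group and $\Omega=G/H$ is a homogeneous space of $G$ of positive dimension, equipped with the invariant probability measure. We put $\tau_af(x):=f(ax)$ for $a\in G$, $x\in\Omega$. If $X$ is an r.i. space on $[0,1]$, then $X(\Omega)$ is the corresponding space on $\Omega$, and $X_0(\Omega)$ consists of its elements of mean zero.

\begin{defin}
A linear form $\ell$ on $X(\Omega)$, not assumed to be continuous, is \emph{invariant} if $\ell(\tau_af)=\ell(f)$ for all $a\in G$ and $f\in X(\Omega)$.
\end{defin}

\begin{defin}
By $\Delta_m(X)$ we denote the set of all sums
\begin{equation}\label{eq:rep}
f=\sum_{j=1}^m(f_j-\tau_{a_j}f_j),\qquad f_j\in X(\Omega),\quad a_j\in G,
\end{equation}
and we put $\Delta(X):=\bigcup_m\Delta_m(X)$. The least $m$ for which $\Delta_m(X)=X_0(\Omega)$ is denoted by $J(X)$.
\end{defin}

Let $\alpha_X\le\beta_X$ be the Boyd indices of $X$. The first main result (Theorem \ref{Th:semisimple}) solves the problem completely when the commutator subgroup of $G$ acts transitively on $\Omega$. This includes the spheres $S^n$, $n\ge2$, and the semisimple groups. In this case all invariant forms on $X(\Omega)$ are continuous if and only if $\beta_X<1$. The condition $\beta_X<1$ is in fact necessary for every $\Omega$ (Theorem \ref{Th:necessity}).

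The second main result (Theorem \ref{Th:general}) shows that the same criterion holds for an arbitrary $\Omega$, and so for the circle, as soon as $X\supset L^q$ for some $q<\infty$. A superreflexive r.i. space satisfies $0<\alpha_X\le\beta_X<1$, so for r.i. spaces on tori this extends Bourgain's theorem. Perhaps unexpectedly, the lower index $\alpha_X$ may vanish here. Some restriction near $L^\infty$ is nevertheless unavoidable on tori, as Proposition \ref{prop:small} shows. A gap remains between that proposition and Theorem \ref{Th:general}. In particular, we do \emph{not} decide whether $\exp L$ on the circle has a discontinuous invariant form.

Further, for tori we prove (Theorem \ref{Th:number}) that
$$
J(X)=\max\Big\{3,\Big\lfloor\frac1{1-\beta_X}\Big\rfloor+1\Big\}
$$
whenever $\beta_X<1$ and the right-hand side exceeds $1/\alpha_X$. No novelty is claimed here for $X=L^p$; cf. \cite{MS} and \cite{Bour}.

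Our approach to the negative results is to view \eqref{eq:rep} as a flow which carries a concentrated mass through the spheres of a word metric. Such a flow dominates a disjoint sum of dilates of the mass, and the norm of this sum is governed by the spectral radius of the dilation operator. The positive results use an isoperimetric inequality in the semisimple case, and random translations in the abelian one.

The last section contains applications to Lorentz and Orlicz spaces.

\section{Preliminaries.}

\subsection{Rearrangement invariant spaces.}
The facts recalled in this and the next subsection can be found in \cite[\S\S\,2.a, 2.b]{LT2}, \cite[Chapter II]{KPS} and \cite[Chapters 2, 3]{BSh}. All functions are real-valued; the complex case follows by separating real and imaginary parts. The measure of a set $E$ is denoted by $|E|$, the nonincreasing rearrangement of $|f|$ by $f^*$, and $f^{**}(t):=t^{-1}\int_0^tf^*$.

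A Banach space $X$ of measurable functions on $[0,1]$ is \emph{rearrangement invariant} if the conditions $f\in X$ and $g^*\le f^*$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. As usual, $X$ is assumed to be separable or to have the Fatou property, and $\|\chi_{[0,1]}\|_X=1$. Then $\|f\|_1\le\|f\|_X\le\|f\|_\infty$, and
\begin{equation}\label{eq:major}
f\in X,\quad g^{**}\le f^{**}\quad\Longrightarrow\quad g\in X,\quad\|g\|_X\le\|f\|_X.
\end{equation}
In particular, conditional expectations are contractions on $X$. The K\"othe dual $X'$ is an r.i. space which is norming for $X$, and $\|f\|_X=\sup_{u>0}\|\min(|f|,u)\|_X$. The space $X(\Omega)$ consists of all $f$ on $\Omega$ with $f^*\in X$.

The \emph{fundamental function} is $\phi(t):=\|\chi_{[0,t]}\|_X$; we set $\phi(t)=1$ for $t>1$. It is nondecreasing, $\phi(t)/t$ is nonincreasing, and $f^*(t)\phi(t)\le\|f\|_X$. If $X\ne L^\infty$, then $\phi(0+)=0$.

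\subsection{Dilation operators and Boyd indices.}
For $s>0$ let $\sigma_sf(t):=f(t/s)$ if $t\le\min(1,s)$, and $\sigma_sf(t):=0$ for other $t\in[0,1]$. We have $\|\sigma_s\|_X\le\max(1,s)$ and $\phi(st)\le\|\sigma_s\|_X\phi(t)$ for $t\le1$. Also, for $s\ge1$,
\begin{equation}\label{eq:distr}
|\{|g|>\lambda\}|\le s|\{|f|>\lambda\}|\ \text{ for all }\lambda>0\quad\Longrightarrow\quad\|g\|_X\le\|\sigma_s\|_X\|f\|_X.
\end{equation}
The \emph{Boyd indices} are
$$
\alpha_X:=\lim_{s\to0}\frac{\log\|\sigma_s\|_X}{\log s},\qquad\beta_X:=\lim_{s\to\infty}\frac{\log\|\sigma_s\|_X}{\log s}.
$$
They satisfy $0\le\alpha_X\le\beta_X\le1$, and both equal $0$ for $L^\infty$. If $1/q<\alpha_X$, then $L^q\subset X$; if $\beta_X<1/p$, then $X\subset L^p$. By Boyd's theorem, if $\beta_X<1$, then $f^{**}\in X$ for every $f\in X$.

\subsection{Homogeneous spaces and differences.}
\label{prel3}
A linear form is invariant precisely when it vanishes on $\Delta(X)$. Hence, if $\Delta(X)=X_0(\Omega)$, all invariant forms are multiples of the integral. If $\Delta(X)$ is not closed, there is a linear form which vanishes on $\Delta(X)$ but not on its closure, and this form is discontinuous.

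Let $S:=[G,G]$. It is a closed connected normal subgroup of $G$, semisimple or trivial. The quotient $T_\Omega:=G/SH$ is a torus, and the fibres of the natural map $\Omega\to T_\Omega$ are the $S$-orbits. Thus $T_\Omega$ is trivial if and only if $S$ is transitive. The conditional expectation onto the $S$-invariant functions is
$$
Pf(x):=\int_Sf(sx)\,ds.
$$

We will use the following theorem of Margulis, Sullivan and Drinfeld (\cite{Mar}, \cite{Sul}, \cite{Dr}; see also \cite{BdS}). There are a finite symmetric set $\Sigma\subset S$ and $\kappa>0$ such that
$$
\Big\|g-\int_Sg\Big\|_2^2\le\kappa\sum_{s\in\Sigma}\|g-\tau_sg\|_2^2,\qquad g\in L^2(S).
$$
(It is usually stated for simple groups, and passes at once to finite products and to quotients.) Applying it to the functions $s\mapsto g(sx)$ and integrating in $x$, we get
\begin{equation}\label{eq:gap}
\|g-Pg\|_2^2\le\kappa\sum_{s\in\Sigma}\|g-\tau_sg\|_2^2,\qquad g\in L^2(\Omega).
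\end{equation}

The letter $C$ stands for constants which may depend on $X$ and on fixed parameters, and may change from line to line.

\section{A connection between discontinuous invariant forms and the upper Boyd index.}
\label{sec:neg}

In this section we prove the following result.

\begin{theor}\label{Th:necessity}
Let $X$ be an r.i. space.

{\rm(a)} If $\beta_X=1$, then there is a discontinuous invariant form on $X(\Omega)$.

{\rm(b)} If $\Omega=G$ is a torus, $m\ge2$ and $\beta_X\ge1-1/m$, then $\Delta_m(X)\ne X_0(\Omega)$.
\end{theor}

We start with a lemma on dilations. It is a weak form of the fact that $\ell^{1/\beta_X}$ is finitely represented in $X$ by disjoint equimeasurable functions \cite[Theorem 2.b.6]{LT2}; compare also \cite{Mont}. We give a direct proof. The device of raising a geometric sum of shifts or dilations to a power, so as to create a large multiplicity, is used in \cite{Kal} and \cite{Ast}.

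Fix integers $b\ge2$, $K\ge1$ and a number $\gamma>0$. Let $h\ge0$ be supported in $[0,b^{-K}]$. Form a disjoint sum which contains $b^k$ copies of $b^{-\gamma k}h$ for each $k=0,\dots,K-1$, and denote its nonincreasing rearrangement by $D_Kh$. Note that $|\supp D_Kh|\le b^K|\supp h|$.

\begin{lemma}\label{lem:dil}
Suppose $0<\gamma\le\beta_X$. For every $\varepsilon\in(0,b^{-K}]$ there is a bounded nonincreasing function $h\ge0$, supported in $[0,\varepsilon]$, such that $\|h\|_X=1$ and $\|D_Kh\|_X\ge K^\gamma/2$.
\end{lemma}

\begin{proof}
In this proof $h$ is always bounded, nonnegative and nonincreasing. Assume that $\|D_Kh\|_X\le\frac12K^\gamma\|h\|_X$ whenever $h$ is supported in $[0,\varepsilon]$. Fix $j$ with $2^{-j}(Kj)^\gamma\le1/2$, and put $\varepsilon':=\varepsilon b^{-Kj}$. If $h$ is supported in $[0,\varepsilon']$, then
$$
\|D_K^jh\|_X\le2^{-j}K^{\gamma j}\|h\|_X.
$$
The function $D_K^jh$ is equimeasurable with a disjoint sum to which every $(k_1,\dots,k_j)\in\{0,\dots,K-1\}^j$ contributes $b^n$ copies of $b^{-\gamma n}h$, where $n=k_1+\dots+k_j$. Since $n$ takes at most $Kj$ values, one value $n$ is taken by $\nu\ge K^j/(Kj)$ tuples. Setting $s:=\nu b^n$, which does not depend on $h$, we obtain
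\begin{equation}\label{eq:half}
\|\sigma_sh\|_X\le b^{\gamma n}2^{-j}K^{\gamma j}\|h\|_X\le2^{-j}(Kj)^\gamma s^\gamma\|h\|_X\le\tfrac12s^\gamma\|h\|_X.
\end{equation}
In particular, $s>1$.

Choose $i_0$ with $s^{-i_0}\le\varepsilon'$. For an arbitrary $h$ and $i>i_0$ we have $\sigma_{s^i}h=\sigma_s^i(h\chi_{[0,s^{-i}]})$. Estimate \eqref{eq:half} is applicable to the first $i-i_0$ of these $i$ dilations, and so
$$
\|\sigma_{s^i}h\|_X\le s^{i_0}(s^\gamma/2)^{i-i_0}\|h\|_X.
$$
The norm of $\sigma_{s^i}$ can be computed on such functions $h$. Therefore $\beta_X\le\gamma-\log2/\log s<\gamma$, a contradiction.
\end{proof}

\begin{prop}\label{prop:flow}
Assume that either {\rm(a)} $\beta_X=1$ and $m\ge1$, or {\rm(b)} $G$ is abelian, $m\ge2$ and $\beta_X\ge1-1/m$. Then for every $M>0$ there is a bounded function $h\ge0$ on $\Omega$, $\|h\|_X=1$, with the following property. If $f$ has a representation \eqref{eq:rep} and $f\ge\lambda h-1$ for some $\lambda>0$, then
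$$
\sum_{j=1}^m\|f_j\|_X\ge\lambda M-1.
$$
\end{prop}

\begin{proof}
We choose the parameters as follows:
\begin{align*}
&b=L=2m+1,\quad\gamma=1,\quad\varrho=1&&\text{in case (a)},\\
&b=2^m,\quad L=4^m,\quad\gamma=1-1/m,\quad\varrho=2&&\text{in case (b)}.
\end{align*}
In both cases $\varrho=b^{1-\gamma}$ and $0<\gamma\le\beta_X$; in particular, $\phi(0+)=0$. Let $R_0:=0$ and $R_{k+1}:=R_k+\varrho^k$. Fix $K$ with $K^\gamma\ge4LM$, and then $\varepsilon\le b^{-K}$ with $R_K\phi(Lb^K\varepsilon)\le1$. Let $h$ be given by Lemma \ref{lem:dil}.

Take disjoint intervals $I_{k,i}\subset[0,1]$ of length $\varepsilon$, where $0\le k<K$, $1\le i\le b^k$, and place a translate of $b^{-\gamma k}h$ on each $I_{k,i}$. The resulting function $\tilde h$ has norm at least $K^\gamma/2$. Hence there is $y\ge0$, supported in the union of these intervals, such that $\|y\|_{X'}\le1$ and $\int\tilde hy\ge K^\gamma/4$. Averaging over the permutations of intervals with the same $k$, we may assume that on $I_{k,i}$ the function $y$ is a translate of a function $y_k$ supported in $[0,\varepsilon]$. Then
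\begin{equation}\label{eq:norming}
\sum_{k<K}\varrho^k\int hy_k\ge K^\gamma/4\ge LM,\qquad\sum_{k<K}b^k|\{y_k>t\}|=|\{y>t\}|\quad(t>0).
\end{equation}
We transfer $h$ and all $y_k$ to $\Omega$ by one measure-preserving map $\Omega\to[0,1]$, keeping the notation and choosing finite Borel representatives.

Now let $f$ be as in the statement. Denote by $\Gamma$ the group generated by $a_1,\dots,a_m$, and by $|w|$ the word length of $w\in\Gamma$. The number of $w$ with $|w|\le R$ is at most $(2m+1)^R$, and at most $(2R+1)^m$ if $G$ is abelian. So in both cases there are at most $Lb^k$ elements with $|w|\le R_{k+1}$. Put
$$
Y(x):=\max_{k<K}\ \max_{|w|\le R_{k+1}}y_k(wx).
$$
By \eqref{eq:norming}, $|\{Y>t\}|\le L|\{y>t\}|$ for all $t>0$. Consequently,
\begin{equation}\label{eq:Y}
\|Y\|_{X'}\le L,\qquad\int Y\le L\phi(Lb^K\varepsilon).
\end{equation}

For $z,x\in\Omega$ and integers $r\ge0$ define
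$$
\Psi(z,r):=\sum_{k<K}y_k(z)\min\{\varrho^k,(R_{k+1}-r)_+\},\qquad\psi(x):=\max_{w\in\Gamma}\Psi(wx,|w|).
$$
The function $\Psi(z,\cdot)$ is nonincreasing and vanishes for $r\ge R_K$. Moreover, $\Psi(z,r)-\Psi(z,r+1)=y_k(z)$ if $R_k\le r<R_{k+1}$. Directly from the definitions,
\begin{equation}\label{eq:psi}
\sum_{k<K}\varrho^ky_k\le\psi\le R_KY.
\end{equation}
We claim that
\begin{equation}\label{eq:grad}
|\psi(x)-\psi(sx)|\le Y(x),\qquad s\in\{a_1^{\pm1},\dots,a_m^{\pm1}\}.
\end{equation}
Indeed, suppose $\psi(x)=\Psi(wx,|w|)>0$, and let $R_k\le|w|<R_{k+1}$. Using the element $ws^{-1}$ in the definition of $\psi(sx)$, we get $\psi(sx)\ge\Psi(wx,|w|+1)$. Thus $\psi(x)-\psi(sx)\le y_k(wx)\le Y(x)$. In the same way, if $\psi(sx)>0$, then $\psi(sx)-\psi(x)\le y_{k'}(w'sx)$ for some $k'$ and $w'$ with $|w'|<R_{k'+1}$. This is again at most $Y(x)$, and \eqref{eq:grad} follows.

Finally, combining \eqref{eq:norming}--\eqref{eq:grad} with the choice of $\varepsilon$, we obtain
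\begin{align*}
\lambda LM\le\lambda\int h\psi&\le\int f\psi+\int\psi\\
&=\sum_{j=1}^m\int f_j\,(\psi-\tau_{a_j^{-1}}\psi)+\int\psi\le L\sum_{j=1}^m\|f_j\|_X+L.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:necessity}]
For $i=1,2,\dots$ let $h_i$ be given by Proposition \ref{prop:flow} with $M=4^i$. In case (a) we apply it with $m=i$, and in case (b) with the given $m$. The series
$$
f:=\sum_{i=1}^\infty2^{-i}\Big(h_i-\int h_i\Big)
$$
converges in $X(\Omega)$. Since $h_i\ge0$ and $\int h_i\le1$, we have $f\ge2^{-i}h_i-1$ for all $i$. Suppose $f$ has a representation \eqref{eq:rep}, with any $m$ in case (a) and with the given $m$ in case (b). Adding zero terms if necessary, we get $\sum_j\|f_j\|_X\ge2^i-1$ for all $i\ge m$, which is impossible. This proves (b), and shows that $f\notin\Delta(X)$ in case (a).

It remains to see that $f$ belongs to the closure of $\Delta(X)$. If $g$ is continuous, then $g-\int g=\int_G(g-\tau_ag)\,da$ is a uniform limit of elements of $\Delta(X)$. Since $\phi(0+)=0$, Luzin's theorem shows that every bounded function is a limit in $X(\Omega)$ of continuous ones. Hence each $h_i-\int h_i$ lies in the closure of $\Delta(X)$, and so does $f$.
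\end{proof}

\section{Invariant forms on spheres and semisimple groups.}
\label{sec:gap}

The next proposition is dual to a Poincar\'e inequality in $X'$. We derive it from \eqref{eq:gap} by the classical level set argument of Cheeger and Maz'ya; for the use of truncations in r.i. spaces see \cite{MMP}.

\begin{prop}\label{prop:gap}
Let $\beta_X<1$. Then every $f\in X(\Omega)$ with $Pf=0$ can be written as $f=\sum_{s\in\Sigma}(v_s-\tau_sv_s)$, where $v_s\in X(\Omega)$.
\end{prop}

\begin{proof}
If a set $E\subset\Omega$ satisfies $P\chi_E\le1/2$, then
$$
\|\chi_E-P\chi_E\|_2^2=\int P\chi_E\,(1-P\chi_E)\ge|E|/2.
$$
Since the sets $\{x\in E:sx\notin E\}$ and $\{x\notin E:sx\in E\}$ have equal measure, \eqref{eq:gap} gives
\begin{equation}\label{eq:iso}
|E|\le4\kappa\sum_{s\in\Sigma}|\{x\in E:\,sx\notin E\}|.
\end{equation}

Put $F:=f^{**}$. By Boyd's theorem, $F\in X\subset L^1$. Let $g$ be a bounded Borel function on $\Omega$, and let
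$$
g_0(x):=\inf\{\lambda\in\mathbb R:\,P\chi_{\{g>\lambda\}}(x)\le1/2\}
$$
be its median on the orbit $Sx$. The function $g_0$ is bounded and $S$-invariant, so $\int fg_0=\int g_0Pf=0$.

Consider $u:=(g-g_0)_+$. All the sets $E_\lambda:=\{u>\lambda\}$, $\lambda>0$, satisfy \eqref{eq:iso}. Define
$$
r(x):=|\{z\in\Omega:\,u(z)\ge u(x)\}|,\qquad w(x):=F(r(x)).
$$
We have $|\{r\le t\}|\le t$ for every $t$, whence $w^*\le F$. Moreover, $r\le|E_\lambda|$ on $E_\lambda$, and so $F(|E_\lambda|)\le w$ on $E_\lambda$. Therefore
\begin{align*}
\int|f|u&=\int_0^\infty\int_{E_\lambda}|f|\,d\lambda\le\int_0^\infty F(|E_\lambda|)\,|E_\lambda|\,d\lambda\\
&\le4\kappa\sum_{s\in\Sigma}\int_0^\infty\int_{\{u>\lambda\ge\tau_su\}}w\,d\lambda
=4\kappa\sum_{s\in\Sigma}\int w\,(u-\tau_su)_+\\
&\le4\kappa\sum_{s\in\Sigma}\int w\,|g-\tau_sg|.
\end{align*}
The same argument applies to $(g_0-g)_+$ and produces a function $w'\ge0$ with $(w')^*\le F$. Adding the two estimates, we get
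\begin{equation}\label{eq:dual}
\int fg\le4\kappa\sum_{s\in\Sigma}\int(w+w')\,|g-\tau_sg|.
\end{equation}

The set $W:=\{v\in L^1(\Omega):\,v^{**}\le8\kappa F^{**}\}$ is convex, closed and uniformly integrable. So it is weakly compact in $L^1(\Omega)$, and the same is true of the convex set
$$
\mathcal D:=\Big\{\sum_{s\in\Sigma}(v_s-\tau_sv_s):\,v_s\in W\Big\}.
$$
Given $g$, take $v_s:=4\kappa(w+w')\sign(g-\tau_{s^{-1}}g)\in W$. Since $\Sigma$ is symmetric, the integral of $g$ against the corresponding element of $\mathcal D$ equals the right-hand side of \eqref{eq:dual}. Thus no $g\in L^\infty(\Omega)$ strictly separates $f$ from $\mathcal D$. By the Hahn--Banach theorem, $f\in\mathcal D$. Since $W\subset X(\Omega)$ by \eqref{eq:major}, the proof is complete.
\end{proof}

\begin{theor}\label{Th:semisimple}
Suppose that $[G,G]$ acts transitively on $\Omega$; for instance, $\Omega=S^n$ and $G=SO(n+1)$ with $n\ge2$, or $\Omega=G$ is semisimple. For every r.i. space $X$ the following conditions are equivalent:

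{\rm(i)} every invariant linear form on $X(\Omega)$ is continuous;

{\rm(ii)} every invariant linear form on $X(\Omega)$ is a multiple of the integral;

{\rm(iii)} $\Delta_m(X)=X_0(\Omega)$ for some $m$;

{\rm(iv)} $\beta_X<1$.
\end{theor}

\begin{proof}
The implications (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i) are clear, and (i) $\Rightarrow$ (iv) is Theorem \ref{Th:necessity}(a). Since now $Pf=\int f$, Proposition \ref{prop:gap} gives (iv) $\Rightarrow$ (iii).
\end{proof}

\begin{remark}
The theorem holds for any measure-preserving action of a group on a standard non-atomic probability space which satisfies \eqref{eq:gap} with $Pg=\int g$ and a finite symmetric set $\Sigma$. Indeed, the topology of $\Omega$ was used only to place bounded functions of mean zero in the closure of $\Delta(X)$, and here this follows from Proposition \ref{prop:gap} applied to $L^\infty$.
\end{remark}

\section{Averages over random boxes and invariant forms on tori.}
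\label{sec:tori}

Let $T=\T^d$, $d\ge1$, be written additively. For $a=(a_1,\dots,a_m)\in T^m$ and $N\ge1$ we set
$$
A_N^af(x):=\frac1{N^m}\sum_{n\in Q_N}f(x+n\cdot a),
$$
where $Q_N:=\{0,\dots,N-1\}^m$ and $n\cdot a:=\sum_jn_ja_j$. Following \cite{MS} and \cite{Bour}, we will choose $a$ at random. The symbol $\E$ denotes integration over $a$.

\begin{lemma}\label{lem:tele}
Let $f\in X(T)$. If $\sum_{k\ge1}2^k\|A_{2^k}^af\|_X<\infty$, then $f$ has a representation \eqref{eq:rep} with these $a_j$. Conversely, \eqref{eq:rep} implies $\|A_N^af\|_X\le2N^{-1}\sum_j\|f_j\|_X$.
\end{lemma}

\begin{proof}
The second assertion follows by telescoping in $n_j$. For the first, put $B_j:=\frac12(I+\tau_{a_j}^N)$. Then $A_{2N}^a=B_1\cdots B_mA_N^a$, and
$$
I-B_1\cdots B_m=\sum_{j=1}^m(I-\tau_{a_j})\Big(\frac12\sum_{i=0}^{N-1}\tau_{a_j}^i\Big)B_1\cdots B_{j-1}.
$$
Thus $A_N^af-A_{2N}^af=\sum_j(I-\tau_{a_j})g_{j,N}$ with $\|g_{j,N}\|_X\le\frac N2\|A_N^af\|_X$. It remains to sum over $N=2^k$, $k\ge0$.
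\end{proof}

For $N\ge2$, denote by $f^{(1)}(x)$ and $f^{(2)}(x)$ the largest and the second largest of the numbers $|f(x+n\cdot a)|$, $n\in Q_N$, counted with multiplicity.

\begin{lemma}\label{lem:random}
Let $N\ge2$, $\nu:=N^m$ and $1\le r<\infty$.

{\rm(a)} For $(x,a)$ uniformly distributed in $T\times T^m$, the points $x+n\cdot a$, $n\in Q_N$, are uniformly distributed and pairwise independent.

{\rm(b)} $\E\|A_N^a(f-\int f)\|_r\le2\nu^{-1/\max(r,r')}\|f\|_r$, where $1/r+1/r'=1$.

{\rm(c)} $|A_N^af|\le\nu^{-1}f^{(1)}+f^{(2)}$, and $\|f^{(1)}\|_X\le\|\sigma_\nu\|_X\|f\|_X$ for every $a$.

{\rm(d)} $\E\|f^{(2)}\|_{2r}\le\nu^{1/r}\|f\|_r$.
\end{lemma}

\begin{proof}
The point $x+n\cdot a$ is uniformly distributed and independent of $a$. For $n'\ne n$ the point $(n'-n)\cdot a$ is uniformly distributed, because multiplication by a nonzero integer preserves the Haar measure of $T$. This gives (a).

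By (a), the operator $f\mapsto A_N^a(f-\int f)$, considered from $L^r(T)$ to $L^r(T\times T^m)$, has norm at most $\nu^{-1/2}$ for $r=2$. For $r=1,\infty$ its norm is at most $2$. So (b) follows from the Riesz--Thorin theorem and Jensen's inequality.

The first inequality in (c) is obvious, and the second follows from \eqref{eq:distr}. Finally,
$$
f^{(2)}(x)^{2r}\le\sum_{n\ne n'}|f(x+n\cdot a)|^r|f(x+n'\cdot a)|^r.
$$
By (a), the right-hand side has integral at most $\nu^2\|f\|_r^{2r}$, which gives (d).
\end{proof}

Parts (c) and (d) show that, up to a term which is small in $X$, averaging doubles the exponent of integrability. We now repeat this with independent directions. A similar iteration is known from the study of Besicovitch sets \cite{Bour2}.

\begin{prop}\label{prop:torus}
If $\beta_X<1$ and $L^q\subset X$ for some $q<\infty$, then $\Delta_m(X)=X_0(T)$ for some $m$.
\end{prop}

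\begin{proof}
We may assume that $q=2^k$, $k\ge1$. The inclusion $L^q\subset X$ is bounded by the closed graph theorem. Choose an integer $m_0$ with $m_0(1-\beta_X)>2$, and put
$$
m_1:=q(2m_0+2),\qquad m:=km_0+m_1.
$$
Write $a=(a^1,\dots,a^k,a^{k+1})$, where $a^1,\dots,a^k\in T^{m_0}$ and $a^{k+1}\in T^{m_1}$. Then $A_N^a=A_N^{a^{k+1}}\cdots A_N^{a^1}$.

Let $f\in X_0(T)$, $\|f\|_X\le1$, $N\ge2$ and $\nu:=N^{m_0}$. By the choice of $m_0$, we have $\nu^{-1}\|\sigma_\nu\|_X\le CN^{-2}$. Put $g_0:=f$, and for $i=1,\dots,k$ define
$$
g_i:=\sign(A_N^{a^i}g_{i-1})\min\{|A_N^{a^i}g_{i-1}|,\,g_{i-1}^{(2)}\},\qquad u_i:=A_N^{a^i}g_{i-1}-g_i.
$$
Here $g_{i-1}^{(1)}$ and $g_{i-1}^{(2)}$ are formed with respect to $a^i$. Clearly, $\|g_i\|_X\le1$. By Lemma \ref{lem:random}(c), $|u_i|\le\nu^{-1}g_{i-1}^{(1)}$, and hence $\|u_i\|_X\le CN^{-2}$.

The function $g_{i-1}$ depends only on $a^1,\dots,a^{i-1}$. So Lemma \ref{lem:random}(d), applied with $r=2^{i-1}$, yields
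$$
\E\|g_i\|_{2^i}\le\nu^{2^{1-i}}\,\E\|g_{i-1}\|_{2^{i-1}},
$$
and therefore $\E\|g_k\|_q\le\nu^2$.

Now $A_N^af$ is the sum of $A_N^{a^{k+1}}g_k$ and of averages of translates of $u_1,\dots,u_k$. In addition, $\int g_k=-\sum_i\int u_i$. Consequently, for every $a$,
$$
\|A_N^af\|_X\le CN^{-2}+C\Big\|A_N^{a^{k+1}}\Big(g_k-\int g_k\Big)\Big\|_q.
$$
By Lemma \ref{lem:random}(b), the expectation of the last norm does not exceed $2N^{-m_1/q}\nu^2=2N^{-2}$. Thus the series in Lemma \ref{lem:tele} converges for almost every $a$.
\end{proof}

\begin{theor}\label{Th:general}
Let $\Omega$ be arbitrary, and let $X$ be an r.i. space which contains $L^q$ for some $q<\infty$. Then conditions {\rm(i)--(iv)} of Theorem \ref{Th:semisimple} are equivalent.
\end{theor}

\begin{proof}
As before, only (iv) $\Rightarrow$ (iii) needs a proof. Let $f\in X_0(\Omega)$. By Proposition \ref{prop:gap}, $f-Pf$ is a sum of $\operatorname{card}\Sigma$ differences. The function $Pf$ can be identified with an element of $X_0(T_\Omega)$; it is zero if $T_\Omega$ is trivial. Otherwise, Proposition \ref{prop:torus} represents it as a sum of a bounded number of differences on $T_\Omega$. Since every translation of $T_\Omega$ is induced by an element of $G$, this representation lifts to $\Omega$.
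\end{proof}

We show next that, in contrast to the semisimple case, a nontrivial torus imposes a second necessary condition.

\begin{prop}\label{prop:small}
Suppose that $T_\Omega$ is nontrivial and all invariant forms on $X(\Omega)$ are continuous. Then there are $C,\theta>0$ such that
\begin{equation}\label{eq:N}
\phi(t^u)\le Cu^{-\theta}\phi(t)\qquad\text{for all }u\ge1\text{ and }0<t\le1/4.
\end{equation}
\end{prop}

\begin{proof}
By assumption, $\Delta(X)$ is closed. Let $\mathcal D(m,M)$ be the set of sums \eqref{eq:rep} with $\sum_j\|f_j\|_X\le M$. By Baire's theorem, the closure of some $\mathcal D(n,n)$ has an interior point in $\Delta(X)$. Taking differences and rescaling, we find $m$ and $M$ such that the unit ball of $\Delta(X)$ lies in the closure of $\mathcal D(m,M)$.

A nontrivial character of $T_\Omega$ gives a surjective homomorphism $\xi:G\to\T$ and a measure-preserving map $\pi:\Omega\to\T$ with $\pi(ax)=\xi(a)+\pi(x)$. Let $f$ be a function of mean zero on $\T$ which is constant on each interval $[i/R,(i+1)/R)$, where $R$ is a positive integer. Then $f=R^{-1}\sum_{i<R}(f-\tau_{i/R}f)$, and so $f\circ\pi\in\Delta(X)$. The conditional expectation with respect to $\pi$ is a contraction on $X(\Omega)$ and commutes with all $\tau_a$. Hence Lemma \ref{lem:tele} implies
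\begin{equation}\label{eq:inf}
\inf_{a\in\T^m}\|A_N^af\|_X\le2MN^{-1}\|f\|_X,\qquad N\ge1.
\end{equation}

Fix $N$ and $t\le1/4$, and put $\nu:=N^m$. Let $E$ be a random union of the above intervals, each being taken independently with probability $t$. Set
$$
\Phi(a):=|\{x\in\T:\,x+n\cdot a\in E\text{ for all }n\in Q_N\}|.
$$
For each $a$, the mean value of $\Phi(a)$ is at least $t^\nu$, and a change in one interval alters $\Phi(a)$ by at most $\nu/R$. By the bounded differences inequality \cite{McD}, the probability that $\Phi(a)<\frac34t^\nu$ is at most $\exp(-t^{2\nu}R/(8\nu^2))$. Moreover, $\Phi$ is Lipschitz in the maximum metric with constant $2\nu mNR$. We apply the union bound to an $R^{-2}$-net of $R^{2m}$ points in $\T^m$. For large $R$ this yields a set $E$ such that $|E|\le2t$ and $\Phi(a)\ge t^\nu/2$ for all $a$.

For $f:=\chi_E-|E|$ we have $\|f\|_X\le2\phi(2t)\le4\phi(t)$. On the other hand, $A_N^af\ge1/2$ on a set of measure $\Phi(a)$, whence $\|A_N^af\|_X\ge\phi(t^\nu)/4$ for every $a$. Now \eqref{eq:inf} gives $\phi(t^{N^m})\le32MN^{-1}\phi(t)$. Taking $N=\lfloor u^{1/m}\rfloor$, we get \eqref{eq:N} with $\theta=1/m$.
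\end{proof}

\section{The least number of differences.}
\label{sec:number}

In this section $\Omega=G=T$ is a torus. If both Boyd indices are nontrivial, Proposition \ref{prop:torus} can be made precise. Note that interpolation in Lemma \ref{lem:random}(b) gives an estimate in $X(T\times T^m)$, which does not control the norms of the sections in $X(T)$. For this reason the largest values of $f$ are treated separately.

\begin{prop}\label{prop:sharp}
If $m\ge3$ and $1/m<\alpha_X\le\beta_X<1-1/m$, then $\Delta_m(X)=X_0(T)$.
\end{prop}

\begin{proof}
Choose $q\in(2,m)$ so that $1/q<\alpha_X$ and $\beta_X<1/p$, where $p:=q'$. For some $\delta>0$,
\begin{equation}\label{eq:boyd}
\|\sigma_s\|_X\le Cs^{1/q+\delta}\quad(s\le1),\qquad\|\sigma_s\|_X\le Cs^{1/p-\delta}\quad(s\ge1).
\end{equation}
We claim that, for every $g\in L^q$ and $0<t\le1$,
\begin{equation}\label{eq:embed}
\|g\|_X\le C\phi(t)\big(t^{-1/p}\|g\|_p+t^{-1/q}\|g\|_q\big).
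\end{equation}
Indeed, $\|g\|_X\le\sum_{i\ge0}g^*(2^{-i-1})\phi(2^{-i})$. With $s=2^{-i}/t$, the $i$-th term is at most $2(st)^{-1/r}\|g\|_r\|\sigma_s\|_X\phi(t)$ for any $r\ge1$. Taking $r=q$ if $s\le1$ and $r=p$ if $s>1$, and using \eqref{eq:boyd}, we arrive at two geometric series. This proves \eqref{eq:embed}.

Let $f\in X_0(T)$ and $\|f\|_X\le1$. Choose sets $T=E_0\supset E_1\supset\cdots$ such that $|E_j|=2^{-j}$ and $|f|\le\lambda_j:=f^*(2^{-j-1})$ a.e. outside $E_{j+1}$. Then $\lambda_j\phi(2^{-j})\le2$. Fix $N\ge2$, and put
$$
\nu:=N^m,\qquad j_0:=\lceil3\log_2\nu\rceil,\qquad h_j:=f\chi_{E_j\setminus E_{j+1}},\qquad F:=f\chi_{E_{j_0}}.
$$
Since $f$ has mean zero,
\begin{equation}\label{eq:split}
A_N^af=\sum_{j<j_0}A_N^a\Big(h_j-\int h_j\Big)+\Big(A_N^aF-\int A_N^aF\Big).
\end{equation}

We have $\|h_j\|_r\le\lambda_j2^{-j/r}$. Apply \eqref{eq:embed} with $t=2^{-j}$, and Lemma \ref{lem:random}(b) with $r=p$ and $r=q$. It follows that the $X$-norm of each term of the sum in \eqref{eq:split} is majorized by a function of $a$ whose expectation is at most $C\nu^{-1/q}$.

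The norm of the last term in \eqref{eq:split} is at most $2\|A_N^aF\|_X$. By Lemma \ref{lem:random}(c) and \eqref{eq:boyd},
$$
\|A_N^aF\|_X\le C\nu^{-1/q}+\|F^{(2)}\|_X.
$$
Let $U_j$ be the set of $x$ such that $x+n\cdot a\in E_j$ for at least two indices $n\in Q_N$. If $x\notin U_{j_0}$, then $F^{(2)}(x)=0$. If $x\in U_j\setminus U_{j+1}$, then $F^{(2)}(x)\le\lambda_j$. Hence $F^{(2)}\le\sum_{j\ge j_0}\lambda_j\chi_{U_j}$ a.e. Put $s_j:=2^j|U_j|$. By Lemma \ref{lem:random}(a), $\E s_j\le\nu^22^{-j}\le1$ for $j\ge j_0$. Using \eqref{eq:boyd} once more, we get
$$
\|F^{(2)}\|_X\le\sum_{j\ge j_0}\lambda_j\phi(s_j2^{-j})\le C\sum_{j\ge j_0}(s_j^{1/q}+s_j).
$$
The expectation of the right-hand side is at most $C(\nu^22^{-j_0})^{1/q}\le C\nu^{-1/q}$.

Altogether, $\|A_N^af\|_X\le Z_N(a)$, where $\E Z_N\le CN^{-m/q}\log N$. Since $m>q$, Lemma \ref{lem:tele} applies for almost every $a$.
\end{proof}

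\begin{theor}\label{Th:number}
Let $X$ be an r.i. space on a torus with $0<\alpha_X\le\beta_X<1$, and let $m_X:=\max\{3,\lfloor(1-\beta_X)^{-1}\rfloor+1\}$. Then
$$
m_X\le J(X)\le\max\{m_X,\lfloor1/\alpha_X\rfloor+1\}.
$$
In particular, $J(X)=m_X$ if $\alpha_X>1/m_X$, which is always the case if $\alpha_X>1/3$.
\end{theor}

\begin{proof}
The upper bound is Proposition \ref{prop:sharp}. If $\beta_X\ge1/2$, the lower bound follows from Theorem \ref{Th:necessity}(b) with $m=\lfloor(1-\beta_X)^{-1}\rfloor$.

Let $\beta_X<1/2$, so that $m_X=3$ and $L^q\subset X\subset L^2$ for some $q<\infty$. We use a Diophantine argument in the manner of \cite{MS}. Put $c_k:=k^{-1/2}/\log(k+1)$. By Khintchine's inequality, for a suitable choice of signs the function $f(x):=\sum_{k\ge1}\pm c_k\cos2\pi kx_1$ belongs to $L^q(T)$.

Suppose that \eqref{eq:rep} holds with $m=2$. Let $\vartheta\in\T^2$ consist of the first coordinates of $a_1$ and $a_2$, and let $\rho_k$ be the distance from $k\vartheta$ to $0$ in the maximum metric. Comparing Fourier coefficients and using $f_1,f_2\in L^2$, we see that $\rho_k>0$ and $\sum_kc_k^2\rho_k^{-2}<\infty$.

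However, at least $K4^{-i}$ of the points $0,\vartheta,\dots,K\vartheta$ lie in one square of side $2^{-i}$. So, if $4^i\le K/2$, then $\rho_k\le2^{-i}$ for at least $K4^{-i}/2$ indices $k\in[1,K]$. Since $\rho_k^{-2}\ge\frac34\sum_{i\ge0:\,\rho_k\le2^{-i}}4^i$, it follows that $\sum_{k\le K}\rho_k^{-2}\ge cK\log K$ for all $K\ge2$, with an absolute constant $c>0$. Summation by parts now gives
$$
\sum_kc_k^2\rho_k^{-2}\ge c\sum_{K\ge2}(c_K^2-c_{K+1}^2)K\log K=\infty,
$$
a contradiction. Thus $J(X)\ge3$.
\end{proof}

\section{Invariant forms on Lorentz and Orlicz spaces.}
\label{sec:appl}

\subsection{Lorentz spaces.}
For $1<p<\infty$ and $1\le r\le\infty$, the space $L^{p,r}$ with its usual norm has the Fatou property, and both of its Boyd indices equal $1/p$. Hence Theorems \ref{Th:general} and \ref{Th:number} give the following result, which includes the non-reflexive cases $r=1$ and $r=\infty$.

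\begin{cor}
For every $\Omega$, all invariant linear forms on $L^{p,r}(\Omega)$ are multiples of the integral. On a torus, $J(L^{p,r})=\lfloor p/(p-1)\rfloor+1$ if $1<p\le2$, and $J(L^{p,r})=3$ if $2\le p<3$.
\end{cor}

\subsection{Orlicz spaces.}
Let $M$ be an Orlicz function. Recall that $\beta_{L_M}<1$ if and only if $M\in\nabla_2$, i.e., $M(lu)\ge2lM(u)$ for some $l>1$ and all large $u$. Also, $\alpha_{L_M}>0$ if and only if $M$ satisfies the $\Delta_2$-condition at infinity. The inclusion $L^q\subset L_M$ holds if $M(u)=O(u^q)$ as $u\to\infty$.

\begin{cor}
Suppose that either $[G,G]$ is transitive on $\Omega$, or $M$ has at most polynomial growth. Then all invariant linear forms on $L_M(\Omega)$ are continuous if and only if $M\in\nabla_2$.
\end{cor}

By Theorem \ref{Th:necessity}, the Zygmund spaces $L(\log L)^r$, $r>0$, have discontinuous invariant forms on every $\Omega$. The exponential spaces $\exp L^r$ have none on the spheres $S^n$, $n\ge2$.

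Next, let $u_k:=2^{k^2}$ and
$$
M(u):=u^2\Big(1+\sum_{k\ge1}u_k^2(u-u_k)_+\Big).
$$
Then $M(u)/u^2$ is nondecreasing, $M(u)=O(u^5)$, and $M(2u_k)/M(u_k)\to\infty$. Thus $L_M$ is a non-separable space with $\alpha_{L_M}=0$, and yet the multiples of the integral are the only invariant forms on $L_M(\T)$.

Finally, for $M(u)=e^{e^u}-e$ we have $\phi(4^{-u})\asymp1/\log u$ as $u\to\infty$, and so \eqref{eq:N} fails. This space has discontinuous invariant forms on the circle, but not on $S^2$. The spaces $\exp L^r$ satisfy \eqref{eq:N} and contain no $L^q$ with $q<\infty$, so on tori they are not covered by our results.

\end{document}
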